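\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sub}{\mathcal{SS}}
\newcommand{\OSP}{\mathcal{OSP}}
\newcommand{\CT}{\mathcal{CT}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\grFrob}{\operatorname{grFrob}}
\newcommand{\coinv}{\operatorname{coinv}}
\newcommand{\codinv}{\operatorname{codinv}}
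\newcommand{\stat}{\operatorname{stat}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{A Three-Step Filtration of the Superspace Duality Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality module $\WW_{n,k,s}$ is the quotient of rank $n$ superspace by the
annihilator of a superspace Vandermonde. Rhoades and Wilson found its defining
relations, a monomial basis, and two formulas for its bigraded Frobenius image in
terms of ordered set superpartitions. We give a short proof of these results.
The module $\WW_{n,k,s}$ has a filtration whose layers are two copies of
$\WW_{n,k,s+1}$ and one copy of $\WW_{n,k-1,s}$. A single dimension count
establishes the filtration, the relations, and the basis. The filtration then gives a
three-term recursion which determines the Frobenius image, and also expresses it in
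closed form as a divided difference.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

For $n \geq 0$, write
\begin{equation}
\Omega_n := \QQ[x_1, \dots, x_n] \otimes \wedge \{ \theta_1, \dots, \theta_n \}
\end{equation}
for rank $n$ {\em superspace}. This algebra is bigraded by $x$-degree and
$\theta$-degree, and $\symm_n$ permutes the two sets of variables simultaneously.
Let $\partial/\partial \theta_i$ be the $\QQ[x_1,\dots,x_n]$-linear operator which
deletes $\theta_i$ from a product of distinct $\theta$'s, with sign $(-1)^{a-1}$ if
$\theta_i$ is the $a^{th}$ factor, and which kills products not involving $\theta_i$.
Letting $x_i$ act as $\partial/\partial x_i$ and $\theta_i$ as
$\partial/\partial \theta_i$ gives an $\symm_n$-equivariant left action $\odot$ of
$\Omega_n$ on itself. Put $\varepsilon_n := \sum_{w \in \symm_n} \sign(w) \cdot w$.

\begin{defn}
\label{w-defn}
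{\em (Rhoades--Wilson \cite{RW1,RW2})}
For $k \geq s \geq 0$, the {\em superspace Vandermonde} is\footnote{The defining
display in Section 2 of the arXiv version of \cite{RW2} has $\theta_{n-k}$ as its last
factor. The proofs there use $\theta_{n-s}$, as we do.}
\begin{equation}
\label{vandermonde}
\delta_{n,k,s} := \varepsilon_n \cdot
( x_1^{k-1} \cdots x_{n-s}^{k-1} \, x_{n-s+1}^{s-1} \cdots x_{n-1}^1 x_n^0 \cdot
\theta_1 \cdots \theta_{n-s} ),
\end{equation}
read as $0$ if $s > n$ or $k = 0 < n$. The {\em duality module} is
$\WW_{n,k,s} := \Omega_n / \ann \delta_{n,k,s}$, where
$\ann \delta_{n,k,s} := \{ f \in \Omega_n : f \odot \delta_{n,k,s} = 0 \}$.
\end{defn}

These quotients are bigraded $\symm_n$-modules, and they satisfy a bigraded form of
Poincar\'e Duality \cite{RW1}. The classical coinvariant ring is $\WW_{n,n,n}$, and the
$\theta$-degree zero part of $\WW_{n,k,k}$ is the ring $R_{n,k}$ of Haglund, Rhoades,
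and Shimozono \cite{HRS}. One reason for their study was the superspace coinvariant
ring, whose character has since been found by Murai, Rhoades, and Wilson \cite{MRW}.

The main results of \cite{RW2} are collected in the following theorem. We write
$e_d(S)$ for the elementary symmetric polynomial in $\{x_i : i \in S\}$, we write
$\theta_T$ for the increasing product of $\{\theta_i : i \in T\}$, and we set
$\xi_j := x_1^j \theta_1 + \cdots + x_n^j \theta_n$.
The combinatorial terms are defined in Section~\ref{Superpartitions}.

\begin{theorem}
\label{main}
{\em (Rhoades--Wilson \cite[Secs. 4 and 5]{RW2})}
Let $n \geq 0$ and $k \geq s \geq 0$.
\begin{enumerate}
\item {\em (Presentation)} The annihilator of $\delta_{n,k,s}$ is the ideal
\begin{equation*}
I_{n,k,s} := \langle x_1^k, \dots, x_n^k \rangle
+ \langle \xi_j : j \geq k-s \rangle
+ \langle e_d(S) \, \theta_T : S \sqcup T = [n], \ d > |S| - s \rangle.
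\end{equation*}
\item {\em (Basis)} The substaircase monomials $\MM_{n,k,s}$ descend to a basis of
$\WW_{n,k,s}$. They are equinumerous with the ordered set superpartitions in
$\OSP_{n,k,s}$.
\item {\em (Frobenius image)} We have
$\grFrob(\WW_{n,k,s};q,z) = C_{n,k,s}(\yy;q,z) = D_{n,k,s}(\yy;q,z)$,
where $C$ and $D$ are the generating functions of the statistics $\coinv$ and $\codinv$.
\end{enumerate}
\end{theorem}

The proof in \cite{RW2}, which is the only one we know of, works by removing variables.
For (1) and (2), it bounds a harmonic space from above and from below by analyzing
leading terms. For (3), it shows that both sides obey the same recursion under the
skewing operators $h_j^{\perp}$. This requires a basis of
$\varepsilon_j \WW_{n,k,s}$ for each $j$, a triangularity argument for that basis, a
filtration of the corresponding invariant harmonics, a bijection inserting smallest
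letters into tableaux, and LLT polynomials to see that the combinatorial side is symmetric.

We keep $n$ fixed and raise $s$ instead, starting from
$\WW_{n,k,0} = \Omega_n / \langle x_1^k, \dots, x_n^k \rangle$.
Since no variable is singled out, the action of $\symm_n$ is respected at each step.
The argument runs as follows.
\begin{itemize}
\item The element $\xi = \xi_{k-s-1}$ satisfies $\xi^2 = 0$ and carries $\delta_{n,k,s}$
to a multiple of $\delta_{n,k,s+1}$.
\item The image and kernel of multiplication by $\xi$ filter $\WW_{n,k,s}$ with layers
$\WW_{n,k,s+1}$, $\WW_{n,k-1,s}$, and $\WW_{n,k,s+1}$. We only have to construct
surjections onto the layers. A dimension count forces them to be isomorphisms and
proves (1) and (2) along the way (Theorem~\ref{filtration}).
\item The filtration gives a three-term recursion for the Frobenius image. The series
$C$ and $D$ obey the same recursion, because their transfer matrices commute with one
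bidiagonal matrix (Proposition~\ref{combinatorial-recursion}). This proves (3).
\end{itemize}
No harmonic spaces, linear independence arguments, skewing operators, or LLT polynomials
appear, and no result of \cite{RW1,RW2} is assumed. We also obtain a closed formula for
the Frobenius image (Corollary~\ref{closed-formula}).

Several ingredients come from earlier work. The model for our filtration is the exact
sequence
\begin{equation}
\label{hrs-sequence}
0 \longrightarrow R_{n,k-1,s} \xrightarrow{\ \times e_{n-s} \ } R_{n,k,s}
\longrightarrow R_{n,k,s+1} \longrightarrow 0
\end{equation}
of \cite[Sec. 6]{HRS}, which was generalized by Griffin \cite{Griffin}. Here $R_{n,k,s}$
is the $\theta$-degree zero part of $\Omega_n/I_{n,k,s}$, and \eqref{hrs-sequence} is the
$\theta$-degree zero part of our filtration. The operators $\xi_j \odot (-)$ are adjoint
to the generalized exterior derivatives used by Swanson and Wallach \cite{SW}.
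Three preparatory steps are adapted from \cite{RW2} and reproved here: the recursion for
substaircase words (Lemma~\ref{staircase-recursion}), the insertion of a largest letter
(Lemma~\ref{insertion}, used there to prove $C = D$), and the upper bound on dimension
(Lemma~\ref{spanning}, whose harmonic form appears there). The use of a bidiagonal matrix
to multiply tables of divided differences goes back to Opitz; see \cite{deBoor}.

Here is the plan of the paper.
{\bf Section~\ref{Background}} fixes notation.
{\bf Section~\ref{Superpartitions}} contains the combinatorics.
In {\bf Section~\ref{Presentation}} we build the filtration and prove parts (1) and (2) of
Theorem~\ref{main}, and in {\bf Section~\ref{Frobenius}} we deduce part (3).
{\bf Section~\ref{Conclusion}} raises two questions.

\section{Background}
\label{Background}

\subsection{The ideal $I_{n,k,s}$}
Bihomogeneous elements of $\Omega_n$ commute up to sign, so bihomogeneous left ideals are
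two-sided. For $S \subseteq [n]$, define polynomials $p_{S,j}$ by
\begin{equation}
P_S(t) := \prod_{i \in S} (t - x_i) = \sum_j p_{S,j} \, t^j.
\end{equation}
Thus $p_{S,j} = \pm e_{|S|-j}(S)$ for $0 \leq j \leq |S|$, and $p_{S,j} = 0$ otherwise.
For $i \in S$, the factorization $P_S(t) = (t - x_i) P_{S-i}(t)$ reads
\begin{equation}
\label{p-recursion}
p_{S,j} = p_{S-i,j-1} - x_i \, p_{S-i,j}.
\end{equation}
The ideal $I_{n,k,s}$ is generated as a $\QQ[x_1,\dots,x_n]$-module by
\begin{equation}
\label{generators}
x_i^k \, \theta_T \quad (i \in [n]), \qquad
\xi_j \, \theta_T \quad (j \geq k-s), \qquad
p_{S,j} \, \theta_T \quad (j < s),
\end{equation}
where $S \sqcup T = [n]$. Indeed, these elements generate $I_{n,k,s}$ as an ideal, and
\eqref{p-recursion} shows that the module they generate is closed under multiplication by
each $\theta_i$.

\subsection{Symmetric functions and $\symm_n$-modules}
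We use $[m]_q := 1 + q + \cdots + q^{m-1}$ and the associated factorials $[m]!_q$ and
binomial coefficients. Symmetric functions are taken in variables
$\yy = (y_1, y_2, \dots)$. For a bigraded $\symm_n$-module $V$, put
$\grFrob(V;q,z) := \sum_{d,r} \Frob(V_{d,r}) \, q^d z^r$, where $d$ is the $x$-degree and
$r$ is the $\theta$-degree. We need two textbook facts \cite{Stanley}.
\begin{itemize}
\item The coefficient of $y_1^{\mu_1} y_2^{\mu_2} \cdots$ in $\Frob(V)$ is the dimension of
the subspace of $V$ fixed by $\symm_{\mu_1} \times \symm_{\mu_2} \times \cdots$.
\item Counting shuffles of $a$ zeros and $b$ ones by the number of pairs in which a zero
precedes a one gives $\qbinom{a+b}{a}$.
\end{itemize}

\section{Ordered Set Superpartitions}
\label{Superpartitions}

The objects and statistics in this section are those of \cite{RW2}. We always assume
$k \geq s \geq 0$.

\subsection{Superpartitions and substaircase words}
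An {\em ordered set superpartition} in $\OSP_{n,k,s}$ is a list
$(B_1 \mid \cdots \mid B_k)$ of disjoint, possibly empty sets with union $[n]$, together
with a choice of elements to be barred. We require each of $B_1, \dots, B_s$ to be nonempty
with an unbarred minimum. Let $d_{n,k,s} := |\OSP_{n,k,s}|$. The block $B_{s+1}$ has an
unbarred minimum, has a barred minimum, or is empty, so
\begin{equation}
\label{count}
d_{n,k,s} = 2 \, d_{n,k,s+1} + d_{n,k-1,s} \quad (s < k),
\qquad \qquad d_{n,k,0} = (2k)^n.
\end{equation}

\begin{defn}
A {\em staircase} is a length $n$ shuffle of a word $(k-1) \cdots (k-1)$ with a word
\begin{equation*}
(\overline{k-s-1})^{r_0} \, (s-1) \, (\overline{k-s})^{r_1} \, (s-2) \cdots
0 \, (\overline{k-1})^{r_s},
\end{equation*}
where $r_0, \dots, r_s \geq 0$, and $r_0 = 0$ if $k = s$. Let $\Sub_{n,k,s}$ consist of the
words $(c_1, \dots, c_n)$ over $\{0, 1, \dots, \bar 0, \bar 1, \dots\}$ which are entrywise
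at most some staircase with the same barred positions. The set $\MM_{n,k,s}$ of
{\em substaircase monomials} consists of the products $x_1^{c_1} \cdots x_n^{c_n} \theta_T$,
where $(c_1, \dots, c_n) \in \Sub_{n,k,s}$ has barred positions $T$.
\end{defn}

\begin{lemma}
\label{staircase-recursion}
For $n \geq 1$, we have $(c_1, \dots, c_n) \in \Sub_{n,k,s}$ if and only if either
\begin{itemize}
\item $c_1 \in \{0, \dots, s-1\}$ and $(c_2, \dots, c_n) \in \Sub_{n-1,k,s-1}$, or
\item $c_1 \in \{s, \dots, k-1\} \cup \{\bar 0, \dots, \overline{k-s-1}\}$ and
$(c_2, \dots, c_n) \in \Sub_{n-1,k,s}$.
\end{itemize}
Furthermore, $|\MM_{n,k,s}| = d_{n,k,s}$.
\end{lemma}

\begin{proof}
A word with letters less than $k$ lies in $\Sub_{n,k,s}$ exactly when we can mark $s$ of its
unbarred letters so that the $j^{th}$ marked letter is at most $s-j$, and each barred letter
preceded by $j$ marks is at most $k-s-1+j$. If $c_1 \in \{0, \dots, s-1\}$, moving the first
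mark to $c_1$ preserves these conditions. Otherwise $c_1$ cannot be marked. Deleting $c_1$
gives the first claim.

The numbers $d_{n,k,s}$ satisfy the matching recursion
$d_{n,k,s} = s \, d_{n-1,k,s-1} + 2(k-s) \, d_{n-1,k,s}$. To see this, delete the letter $1$.
If it lay in one of the first $s$ blocks, that block becomes unconstrained, and we move it to
position $s$. Otherwise it lay, barred or not, in one of the last $k-s$ blocks. For $n = 0$,
both counts are $1$ if $s = 0$ and $0$ otherwise.
\end{proof}

\subsection{The statistics $\coinv$ and $\codinv$}
Consider a strip of cells with columns $1, \dots, k$ and rows indexed by integer
{\em heights}. Its {\em reading order} goes through the rows from top to bottom, and through
each row from right to left.

\begin{defn}
A {\em column tableau} $\tau \in \CT_{k,s}$ is a filling of finitely many cells of the strip
with the following properties.
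\begin{itemize}
\item The height $0$ row $(u_1, \dots, u_k)$ consists of $s$ positive integers followed by
$k-s$ zeros. All other entries are positive integers.
\item The filled cells of each column are contiguous. Starting from height $0$, the entries
increase strictly going up and weakly going down.
\end{itemize}
Let $\yy^{\tau}$ be the product of $y_a$ over the positive entries $a$. Let $r(\tau)$ and
$\nu(\tau)$ count the entries at positive and negative heights, respectively. The entries at
positive height are called {\em barred}.
\end{defn}

The statistic $\coinv(\tau)$ is a sum over the positive entries of $\tau$, in which an entry
$a$ in column $c$ contributes
\begin{equation}
\begin{cases}
|\{ c' < c : u_{c'} < a \}| & \text{at positive height,} \\
|\{ c' > c : u_{c'} > a \}| & \text{at height $0$,} \\
|\{ c' > c : u_{c'} > a \}| + (c-1) & \text{at negative height.}
\end{cases}
\end{equation}
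To define $\codinv(\tau)$, write $\infty$ in every vacant cell of negative height. Say that a
cell {\em attacks} the $k-1$ cells just before it in reading order. These are the cells to its
right in its own row and the cells to its left in the row above, one in each other column.
Then $\codinv(\tau)$ counts the pairs of filled cells in which an entry attacks a strictly
larger entry. For example, the tableau
\begin{equation*}
\begin{array}{r|ccc}
1 & \bar 3 & & \bar 5 \\
0 & 2 & 4 & 0 \\
-1 & 2 & \infty & 1 \\
-2 & \infty & \infty & 3
\end{array}
\end{equation*}
in $\CT_{3,2}$, with heights shown on the left, has $\coinv = 8$ and $\codinv = 7$.

Summing over all $\tau \in \CT_{k,s}$ with $n$ positive entries, we set
\begin{equation}
\label{cd-defn}
C_{n,k,s}(\yy;q,z) := \sum_{\tau} q^{\coinv(\tau)} z^{r(\tau)} \yy^{\tau},
\qquad
D_{n,k,s}(\yy;q,z) := \sum_{\tau} q^{\codinv(\tau)} z^{r(\tau)} \yy^{\tau}.
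\end{equation}

These series are also written in \cite{RW2} as sums over $\OSP_{n,k,s}$. Taking columns as
blocks identifies $\OSP_{n,k,s}$ with the tableaux $\sigma$ whose positive entries are
$1, \dots, n$, once each. Every comparison of two positive entries made above, including the
column conditions, depends only on whether the earlier one in reading order is strictly
larger. Standardizing, with ties broken in reading order, therefore gives a tableau $\sigma$
with the same statistics. The sum of $\yy^{\tau}$ over the fiber of $\sigma$ is the fundamental
quasisymmetric function $F_{\mathrm{iDes}(\mathrm{read}(\sigma)),n}$ indexed by the set of $a$
such that $a+1$ is read before $a$. Grouping the terms of \eqref{cd-defn} in this way gives the
other form.

\subsection{Inserting the largest letter}
Fix $k$, and let $\stat$ be either $\coinv$ or $\codinv$. For $0 \leq i \leq j \leq k$, define
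\begin{equation}
\wt_i(\tau) := q^{\stat(\tau) + i \nu(\tau)} z^{r(\tau)} \yy^{\tau}
\qquad \text{and} \qquad
f_{ij}(y) := y^{j-i} \,
\frac{\prod_{l=0}^{k-j-1} (1 + z q^l y)}{\prod_{l=i}^{k-1} (1 - q^l y)}.
\end{equation}
If the entries of $\tau$ are at most $N \geq 1$, its {\em reduction} is obtained by deleting the
columns with $N$ at height $0$, which contain only $N$'s, and erasing all remaining $N$'s.

\begin{lemma}
\label{insertion}
Let $0 \leq i \leq m \leq j \leq k$, and let $\tau' \in \CT_{k-m,j-m}$ have entries less than
$N$. Summing over the $\tau \in \CT_{k-i,j-i}$ with entries at most $N$ and reduction $\tau'$,
we have
\begin{equation*}
\sum_{\tau} \wt_i(\tau) = \qbinom{j-i}{m-i} \, f_{im}(y_N) \, \wt_m(\tau').
\end{equation*}
\end{lemma}

\begin{proof}
Each $\tau$ arises uniquely from $\tau'$ in three steps. We record the factor by which each step
multiplies $\wt_i$, writing $y = y_N$.

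{\bf Step 1:} {\em Put an $N$ on top of some of the $k-m$ columns.}

An $N$ on column $c$ adds $c-1$ to $\coinv$. If $h_c$ is the top height of column $c$ in $\tau'$,
this $N$ attacks nothing larger and adds
\begin{equation*}
|\{ c' < c : h_{c'} > h_c \}| + |\{ c' > c : h_{c'} \geq h_c \}|
\end{equation*}
to $\codinv$. This is the number of columns whose top cell is read before that of column $c$.
For either statistic, the columns thus receive the increments $0, 1, \dots, k-m-1$ in some order.
The factor is $\prod_{l=0}^{k-m-1} (1 + z q^l y)$.

{\bf Step 2:} {\em Shuffle $m-i$ new columns, each a single $N$ at height $0$, into the first
$j-m$ columns.}

For either statistic, a new column adds $1$ for each old column to its left and $1$ for each of
the $\nu(\tau')$ entries at negative height, and nothing else. For $\coinv$, an entry at negative
height either has its column index raised or gains a larger height $0$ entry to its right. For
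$\codinv$, it attacks one cell of the new column, and that cell holds $N$ or $\infty$. The factor
is $\qbinom{j-i}{m-i} \, y^{m-i} q^{(m-i)\nu(\tau')}$, and the last power of $q$ turns
$\wt_i(\tau')$ into $\wt_m(\tau')$.

{\bf Step 3:} {\em Append any number of $N$'s to the bottom of each of the $K := k-i$ columns.}

An $N$ in column $c$ adds $c-1$ to $\coinv$. For $\codinv$, we are replacing some $\infty$'s by
$N$'s. The old entries at negative height are less than $N$, so the old pairs survive, and the new
pairs are those in which a new $N$ attacks an $\infty$. A new $N$ attacks an $\infty$ in a given
column exactly when the highest $\infty$ of that column is read before it. Now list the new $N$'s
and the highest $\infty$ of each column in reading order. We get a word
\begin{equation*}
N^{b_0} \, \infty \, N^{b_1} \, \infty \cdots N^{b_{K-1}} \, \infty,
\end{equation*}
and $\codinv$ has grown by $\sum_l l \, b_l$. Every such word occurs exactly once: its letters must
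be placed in turn, each in the first vacant cell of negative height among the columns which have
not yet received an $\infty$. Since each new $N$ also raises $\nu$ by $1$, the factor for either
statistic is $\prod_{l=0}^{K-1} (1 - q^{i+l} y)^{-1}$.

The product of the three factors is as claimed.
\end{proof}

\subsection{A three-term recursion}
Lemma~\ref{insertion} describes a transfer matrix, from which we extract a recursion in $s$.

\begin{proposition}
\label{combinatorial-recursion}
Let $X$ be either $C$ or $D$. We have
\begin{equation}
\label{initial}
\sum_{n \geq 0} X_{n,k,0}(\yy;q,z) =
\prod_{a \geq 1} \prod_{l=0}^{k-1} \frac{1 + z q^l y_a}{1 - q^l y_a}
\end{equation}
and, for $s < k$,
\begin{equation}
\label{three-term}
X_{n,k,s}(\yy;q,z) = (1 + z q^{k-s-1}) \, X_{n,k,s+1}(\yy;q,z) + q^{n-s} X_{n,k-1,s}(\yy;q,z/q).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to work in the variables $y_1, \dots, y_N$. For $0 \leq i \leq j \leq k$, let $G_{ij}$ be
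the sum of $\wt_i(\tau)$ over the $\tau \in \CT_{k-i,j-i}$ with entries at most $N$. Let $\mathsf{G}$
and $\mathsf{F}(y)$ be the upper triangular matrices with entries $G_{ij}/[j-i]!_q$ and
$f_{ij}(y)/[j-i]!_q$. When $N = 0$, the matrix $\mathsf{G}$ is the identity, so Lemma~\ref{insertion}
gives
\begin{equation}
\label{product}
\mathsf{G} = \mathsf{F}(y_N) \cdots \mathsf{F}(y_1).
\end{equation}
The $(0,0)$ entry of this equation is \eqref{initial}.

Let $\mathsf{A}$ be the bidiagonal matrix with diagonal entries $a_i := (z + q^i)[k-i]_q$ for
$0 \leq i \leq k$ and with $1$'s on the superdiagonal. An upper triangular matrix $\mathsf{M}$ commutes
with $\mathsf{A}$ if and only if
$(a_i - a_j) \mathsf{M}_{ij} = \mathsf{M}_{i,j-1} - \mathsf{M}_{i+1,j}$ for all $i < j$.
Since $a_i - a_j = [j-i]_q (q^i + z q^{k-j})$, for $\mathsf{M}_{ij} = g_{ij}/[j-i]!_q$ this condition is
\begin{equation}
\label{difference}
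(q^i + z q^{k-j}) \, g_{ij} = g_{i,j-1} - g_{i+1,j}.
\end{equation}
The series $f_{ij}(y)$ satisfy \eqref{difference}, because
\begin{equation*}
f_{i,j-1} - f_{i+1,j} = \frac{(1 + z q^{k-j} y) - (1 - q^i y)}{y} \, f_{ij}.
\end{equation*}
By \eqref{product}, the matrix $\mathsf{G}$ commutes with $\mathsf{A}$, so the $G_{ij}$ satisfy
\eqref{difference} too. Take $(i,j) = (0,s+1)$ and extract the terms of degree $n$. A tableau in
$\CT_{k-1,s}$ with $n$ positive entries has $\nu = n - s - r$, so the degree $n$ part of $G_{1,s+1}$ is
$q^{n-s} X_{n,k-1,s}(\yy;q,z/q)$. This gives \eqref{three-term}.
\end{proof}

\section{Quotient Presentation and Monomial Basis}
\label{Presentation}

Until Theorem~\ref{filtration} identifies the two rings, we distinguish
$\UU_{n,k,s} := \Omega_n / I_{n,k,s}$ from $\WW_{n,k,s}$.

\subsection{A spanning set}
The recursion for substaircase words gives an upper bound on dimension.

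\begin{lemma}
\label{spanning}
The set $\MM_{n,k,s}$ spans $\UU_{n,k,s}$. In particular, $\dim \UU_{n,k,s} \leq d_{n,k,s}$.
\end{lemma}

\begin{proof}
We induct on $n$. For $n = 0$, either $s = 0$ and $\MM_{0,k,0} = \{1\}$, or $s > 0$ and
$1 = p_{\varnothing,0} \in I_{0,k,s}$. Let $n \geq 1$ and $I := I_{n,k,s}$. Write $\Omega'$, $\xi'_j$,
$I'_s$, and $\MM'_s$ for $\Omega_{n-1}$, $\xi_j$, $I_{n-1,k,s}$, and $\MM_{n-1,k,s}$ in the variables
indexed by $2, \dots, n$, and put $B := \Omega'[x_1]$. For $S \sqcup T = \{2, \dots, n\}$, the relations
$\xi_j$ and $p_{S \cup \{1\},j} \, \theta_T$ give the following congruences modulo $I$:
\begin{equation}
\label{congruences}
\xi'_j \equiv - x_1^j \theta_1 \quad (j \geq k-s), \qquad \qquad
p_{S,j-1} \, \theta_T \equiv x_1 \, p_{S,j} \, \theta_T \quad (j < s).
\end{equation}
We check three containments on ideal generators; the generators $x_i^k$ already lie in $I$.
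\begin{enumerate}
\item[(a)] $\theta_1 I'_s \subseteq I$. Indeed, $\theta_1 \xi'_j \equiv 0$ for $j \geq k-s$, and
$p_{S,j} \, \theta_1 \theta_T$ is a generator of $I$ for $j < s$.
\item[(b)] $x_1^s I'_s \subseteq I$. Indeed, $x_1^s \xi'_j \equiv - x_1^{s+j} \theta_1 \equiv 0$ for
$j \geq k-s$, and $x_1^s \, p_{S,j} \, \theta_T \equiv p_{S,j-s} \, \theta_T = 0$ for $j < s$.
\item[(c)] $I'_{s-1} \subseteq I + x_1 B$ if $s > 0$. Indeed, $\xi'_j \equiv x_1 \xi'_{j-1}$ for
$j > k-s$, and $p_{S,j} \, \theta_T \equiv x_1 \, p_{S,j+1} \, \theta_T$ for $j < s-1$.
\end{enumerate}

Let $L := I + \mathrm{span} \, \MM_{n,k,s}$. By induction, $\Omega' = I'_s + \mathrm{span} \, \MM'_s$, and
likewise for $s-1$ if $s > 0$. We now apply Lemma~\ref{staircase-recursion} to each possible first letter.
We have $x_1^a \Omega' \subseteq I$ for $a \geq k$, and (b) gives $x_1^a \Omega' \subseteq L$ for
$s \leq a < k$. For $a < s$, (c) gives $x_1^a \Omega' \subseteq L + x_1^{a+1} B$, so $B \subseteq L$ by
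downward induction on $a$. Finally, $x_1^a \theta_1 \Omega' \subseteq L$ for $a < k-s$ by (a), while
$x_1^a \theta_1 \Omega' \subseteq I + \Omega' \subseteq L$ for $a \geq k-s$ by \eqref{congruences}.
Hence $L = \Omega_n$.
\end{proof}

\subsection{Raising the parameter $s$}
For the rest of this section, we fix $n$ and omit it from subscripts. The letter $S$ denotes
$[n] - T$. Given $s < k$, set
\begin{equation}
\xi := \xi_{k-s-1} \qquad \text{and} \qquad J := I_{k,s} + \Omega \, \xi.
\end{equation}
The element $\xi$ is $\symm_n$-invariant and squares to zero. It links consecutive Vandermondes.

\begin{lemma}
\label{raise}
We have $\xi \odot \delta_{k,s} = c \cdot \delta_{k,s+1}$ for a nonzero $c \in \QQ$.
\end{lemma}

\begin{proof}
Both sides vanish if $s \geq n$, so let $s < n$. Let $m_s$ be the monomial in \eqref{vandermonde}, and let
$w_i$ be the cycle $(i, i+1, \dots, n-s)$, which has sign $(-1)^{n-s-i}$. Up to a common nonzero scalar,
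the $i^{th}$ term of $\xi$ turns the factor $x_i^{k-1} \theta_i$ of $m_s$ into $(-1)^{i-1} x_i^s$. Thus
$\xi \odot m_s$ is a nonzero multiple of $\sum_{i=1}^{n-s} (-1)^{i-1} \, w_i \cdot m_{s+1}$.
The operator $\varepsilon_n$ commutes with $\xi \odot (-)$ and sends each of these $n-s$ terms to
$(-1)^{n-s-1} \delta_{k,s+1}$.
\end{proof}

The substitute for multiplication by $e_{n-s}$ in \eqref{hrs-sequence} is the following map.

\begin{defn}
Let $\varphi : \Omega \to \Omega$ be the $\QQ[x_1,\dots,x_n]$-linear map with
$\varphi(\theta_T) := p_{S,s} \, \theta_T$ for all $T \subseteq [n]$.
\end{defn}

This map is $\symm_n$-equivariant, and it sends bidegree $(d,r)$ to bidegree $(d+n-s-r, \, r)$. The next
lemma is the key to the paper.

\begin{lemma}
\label{key}
For $s < k$, we have
\begin{enumerate}
\item $I_{k,s+1} = J + \varphi(\Omega)$,
\item $\varphi(I_{k-1,s}) \subseteq J$, and
\item $I_{k,s+1} \cdot \xi \subseteq I_{k,s}$.
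\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is read off from \eqref{generators}. For the others, iterate \eqref{p-recursion} to get
$p_{S-i,s} = \sum_{l \geq 0} x_i^l \, p_{S,s+1+l}$ for $i \in S$. This gives
\begin{equation}
\label{phi-xi}
\varphi(\xi_j \theta_T) = \sum_{i \in S} x_i^j \, p_{S-i,s} \, \theta_i \theta_T
= \sum_{l \geq 0} p_{S,s+1+l} \, \xi_{j+l} \, \theta_T.
\end{equation}

For (2), we apply $\varphi$ to the generators \eqref{generators} of $I_{k-1,s}$. For $j < s$, the element
$p_{S,j} \theta_T \in I_{k,s}$ is sent to a multiple of itself. For $j \geq k-s-1$, the element
$\xi_j \theta_T$ is sent into $J$ by \eqref{phi-xi}. For the remaining generators, we have
\begin{equation*}
\varphi(x_i^{k-1} \theta_T) = x_i^{k-1} p_{S,s} \, \theta_T \equiv
x_i^{k-s-1} P_S(x_i) \, \theta_T \pmod{I_{k,s}},
\end{equation*}
since each other term on the right is a multiple of $x_i^k$ or of some $p_{S,j} \theta_T$ with $j < s$.
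If $i \in S$, then $P_S(x_i) = 0$. If $i \in T$, the right side equals, up to sign,
\begin{equation*}
\sum_{l=1}^n x_l^{k-s-1} P_S(x_l) \, \theta_l \, \theta_{T-i}
= \sum_{j \geq 0} p_{S,j} \, \xi_{k-s-1+j} \, \theta_{T-i} \in J,
\end{equation*}
because the terms with $l \in S$ or $l \in T - i$ vanish.

For (3), we have $J \xi \subseteq I_{k,s}$ since $\xi^2 = 0$. By (1), it remains to note that
\begin{equation*}
\xi \, \varphi(\theta_T)
= \sum_{i \in S} x_i^{k-s-1} \, (p_{S-i,s-1} - x_i \, p_{S-i,s}) \, \theta_i \theta_T
\equiv - \varphi(\xi_{k-s} \theta_T) \equiv 0 \pmod{I_{k,s}}
\end{equation*}
by \eqref{p-recursion} and \eqref{phi-xi}.
\end{proof}

\subsection{The filtration}
Parts (1) and (2) of Theorem~\ref{main} now come out of one count.

\begin{theorem}
\label{filtration}
For all $k \geq s \geq 0$, we have $\ann \delta_{k,s} = I_{k,s}$, and $\MM_{k,s}$ descends to a basis of
$\WW_{k,s}$. If $s < k$, the chain $I_{k,s} \subseteq J \subseteq I_{k,s+1} \subseteq \Omega$ filters
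$\WW_{k,s}$, and its layers are described by the $\symm_n$-module isomorphisms
\begin{equation}
\label{layers}
\WW_{k,s+1} \xrightarrow{\ \times \xi \ } J / I_{k,s}, \qquad
\WW_{k-1,s} \xrightarrow{\ \varphi \ } I_{k,s+1} / J, \qquad
\WW_{k,s+1} = \Omega / I_{k,s+1}.
\end{equation}
\end{theorem}

\begin{proof}
We show by induction on $s$ that $\ann \delta_{k,s} = I_{k,s}$ and $\dim \UU_{k,s} = d_{k,s}$ for all
$k \geq s$. The basis statement then follows from Lemmas~\ref{staircase-recursion} and \ref{spanning}.

For $s = 0$, we have $I_{k,0} = \langle x_1^k, \dots, x_n^k \rangle$, which has codimension
$(2k)^n = d_{k,0}$. If $k > 0$, this ideal is the annihilator of the single term
$\delta_{k,0} = n! \, (x_1 \cdots x_n)^{k-1} \theta_1 \cdots \theta_n$. The case $k = 0$ is trivial.

Assume the claim for $s$, and let $k > s$. By Lemma~\ref{raise},
\begin{equation*}
\ann \delta_{k,s+1} = \{ f \in \Omega : f \xi \in I_{k,s} \}.
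\end{equation*}
Hence $f \mapsto f \xi$ induces an isomorphism $\WW_{k,s+1} \cong J / I_{k,s}$, and Lemma~\ref{key} (3)
gives $I_{k,s+1} \subseteq \ann \delta_{k,s+1}$. By Lemma~\ref{key} (1) and (2), the map $\varphi$ induces a
surjection $\UU_{k-1,s} \to I_{k,s+1}/J$. Adding up the layers of $\UU_{k,s}$, and then using
Lemma~\ref{spanning} and \eqref{count}, we get
\begin{align*}
d_{k,s} = \dim \UU_{k,s}
&= \dim \WW_{k,s+1} + \dim (I_{k,s+1}/J) + \dim \UU_{k,s+1} \\
&\leq \dim \UU_{k,s+1} + \dim \UU_{k-1,s} + \dim \UU_{k,s+1} \\
&\leq d_{k,s+1} + d_{k-1,s} + d_{k,s+1} \ = \ d_{k,s}.
\end{align*}
Equality must hold term by term. Therefore $\WW_{k,s+1} = \UU_{k,s+1}$ has dimension $d_{k,s+1}$, which
completes the induction. The surjection induced by $\varphi$ is also bijective, which gives \eqref{layers}.
\end{proof}

For example, take $(n,k,s) = (3,2,1)$. With rows indexed by $\theta$-degree and columns by $x$-degree, the
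dimensions of $\WW_{3,2,1}$ split over the three layers of \eqref{layers} as
\begin{equation*}
\begin{pmatrix} 1 & 3 & 3 \\ 3 & 8 & 3 \\ 3 & 3 & 1 \end{pmatrix} =
\begin{pmatrix} 0 & 0 & 0 \\ 1 & 3 & 2 \\ 2 & 3 & 1 \end{pmatrix} +
\begin{pmatrix} 0 & 0 & 1 \\ 0 & 2 & 0 \\ 1 & 0 & 0 \end{pmatrix} +
\begin{pmatrix} 1 & 3 & 2 \\ 2 & 3 & 1 \\ 0 & 0 & 0 \end{pmatrix}.
\end{equation*}

\section{Frobenius Image}
\label{Frobenius}

Since the filtration is equivariant, the last part of Theorem~\ref{main} needs only the case $s = 0$ and a
record of the degree shifts.

\begin{theorem}
\label{frobenius}
For $n \geq 0$ and $k \geq s \geq 0$, we have
\begin{equation*}
\grFrob(\WW_{n,k,s};q,z) = C_{n,k,s}(\yy;q,z) = D_{n,k,s}(\yy;q,z).
\end{equation*}
\end{theorem}

\begin{proof}
Equations \eqref{initial} and \eqref{three-term} determine the series $X_{n,k,s}$ by induction on $s$, since
$1 + z q^{k-s-1} \neq 0$. By Proposition~\ref{combinatorial-recursion}, it is enough to check them for
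$X_{n,k,s} = \grFrob(\WW_{n,k,s};q,z)$.

The monomial basis of $\WW_{n,k,0}$ is indexed by all length $n$ words over
$\{0, \dots, k-1, \bar 0, \dots, \overline{k-1}\}$, and $\symm_n$ permutes it up to sign. The invariants of
$\symm_{\mu_1} \times \symm_{\mu_2} \times \cdots$ have a basis of nonzero orbit sums. Such a sum amounts to a
choice, for each $a$, of a multiset of $\mu_a$ letters in which no barred letter is repeated. A letter $l$ has
weight $q^l$ and a letter $\bar l$ has weight $z q^l$, so \eqref{initial} holds.

In \eqref{layers}, multiplication by $\xi$ raises bidegree by $(k-s-1,1)$, and $\varphi$ sends bidegree $(d,r)$
to $(d+n-s-r, \, r)$. The three layers therefore have Frobenius images
\begin{equation*}
z q^{k-s-1} X_{n,k,s+1}(\yy;q,z), \qquad q^{n-s} X_{n,k-1,s}(\yy;q,z/q), \qquad X_{n,k,s+1}(\yy;q,z).
\end{equation*}
Their sum is $X_{n,k,s}(\yy;q,z)$, which is \eqref{three-term}.
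\end{proof}

This completes the proof of Theorem~\ref{main}. It follows that $C$ and $D$ are symmetric and Schur positive.
Taking the coefficient of $y_1 \cdots y_n$ recovers the formulas of \cite{RW2} for the bigraded Hilbert series as
a sum over $\OSP_{n,k,s}$. The recursion can also be solved explicitly.

\begin{corollary}
\label{closed-formula}
Let $k \geq s \geq 0$ and $a_i = (z + q^i)[k-i]_q$. Then
\begin{equation*}
\sum_{n \geq 0} \grFrob(\WW_{n,k,s};q,z) = [s]!_q \sum_{i=0}^s \
\prod_{\substack{0 \leq j \leq s \\ j \neq i}} \frac{1}{a_i - a_j} \ \cdot \
\prod_{b \geq 1} \prod_{l=0}^{k-i-1} \frac{1 + z q^l y_b}{1 - q^{i+l} y_b}.
\end{equation*}
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{combinatorial-recursion}, we found that
$\mathsf{G}_{ij} = (\mathsf{G}_{i,j-1} - \mathsf{G}_{i+1,j})/(a_i - a_j)$ for $i < j$. Hence
$\mathsf{G}_{0s} = G_{0s}/[s]!_q$ is the divided difference of the values
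$\mathsf{G}_{ii} = \prod_b f_{ii}(y_b)$ at the distinct nodes $a_0, \dots, a_s$. Lagrange's formula for this
divided difference and Theorem~\ref{frobenius} give the result.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Rhoades and Wilson asked for a combinatorial Schur expansion of $\grFrob(\WW_{n,k,s};q,z)$. The Cauchy identity
expands each product in Corollary~\ref{closed-formula} in Schur functions, but the resulting sum involves signs and
denominators, so it does not answer their question.

\begin{problem}
Find a statistic on tableaux which gives a positive Schur expansion satisfying \eqref{initial} and
\eqref{three-term}.
\end{problem}

Theorem~\ref{filtration} can be restated homologically. Multiplication by $\xi_{k-s-1}$ is a differential on
$\WW_{n,k,s}$. Up to regrading, its image is $\WW_{n,k,s+1}$ and its homology is $\WW_{n,k-1,s}$. The paper
\cite{RW1} defines more general duality modules, in which the exponents $k-1$ in \eqref{vandermonde} are replaced
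by an arbitrary sequence. Each $\xi_j$ acts on these as a differential too.

\begin{problem}
Describe the image and homology of multiplication by $\xi_j$ on the general duality modules of \cite{RW1}.
\end{problem}

\end{document}
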